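\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\MZ}{\mathrm{MZ}}

\title{Optimal exponent in the Weyl law for resonances of generic Schr\"odinger operators}
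\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the operator $-\Delta+V$ on $\R^d$, $d\geq 3$ odd, where $V$ is a bounded real or complex potential supported in a closed ball of radius $a$. Let $n_V(r)$ count its resonances of modulus at most $r$. We prove that almost every $V$, in the sense of prevalence, satisfies
$$n_V(r)=c_da^dr^d+O\big(r^{d-1}(\log r)^2\big)\quad\mbox{as } r\to\infty.$$
The remainder previously known for generic potentials, due to Dinh and Vu, is $O(r^{d-3/16+\epsilon})$. The exponent $d-1$ is optimal: no potential has remainder $o(r^{d-1}\log r)$. We also find the second term of the integrated counting function for almost every potential.
\end{abstract}

\noindent
{\bf Classification AMS 2020}: 35P25, 47A40, 47B80.

\section{Introduction}

Let $d\geq3$ be odd and let $V\in L^\infty(\B_a,\C)$ be a bounded function on $\R^d$ which vanishes outside the ball $\B_a=\{|x|<a\}$. This paper is about the size of the remainder in the Weyl law for the resonances of $-\Delta+V$. The book \cite{DZ} contains the general theory.

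The resolvent $R_V(\lambda):=(-\Delta+V-\lambda^2)^{-1}$ is defined for $\Im\lambda$ large. As an operator from $L^2_{\rm comp}$ to $L^2_{\rm loc}$, it continues meromorphically to $\C$, and its poles are the {\it resonances}. We write $n_V(r)$ for their number in the disc $|\lambda|\leq r$, with multiplicities, and we set
$$N_V(r):=\int_0^r\frac{n_V(t)-n_V(0)}{t}\,dt.$$

On the line, $n_V(r)$ has a linear asymptotic for every non-zero potential \cite{Z1}. For $d\geq 3$, Zworski \cite{Z3} proved that $n_V(r)=O(r^d)$. Stefanov \cite{St} found the sharp constant $c_d$, recalled in Section \ref{s:bessel}, and Dinh and Vu \cite{DV} refined his bound to
\begin{equation}\label{e:old}
N_V(r)\leq \frac{c_d}{d}a^dr^d+O(r^{d-1}\log r).
\end{equation}
There is no general lower bound, since some complex potentials have no resonances \cite{C1}. Following \cite{DV}, let $\mathfrak M_a^\delta$ be the class of potentials such that
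$$n_V(r)=c_da^dr^d+O(r^{d-\delta+\epsilon})\quad\mbox{for every }\epsilon>0.$$
Building on \cite{Z2,CH,C2}, Dinh and Vu proved that $\mathfrak M_a^{3/4}$ contains the real radial potentials which are $C^2$ on $\overline\B_a$ and do not vanish on its boundary, and that generic potentials belong to $\mathfrak M_a^{3/16}$. Dinh and Nguyen \cite{DN} deduced that the rescaled resonances equidistribute towards an explicit measure $\mu_\MZ$. For generic potentials, their remainder in dilates of a piecewise smooth domain is $O(r^{d-1/16+\epsilon})$. More recently, Cunningham \cite{Cu} proved that $\limsup N_V(r)/r^d=c_da^d/d$ for Baire typical potentials and extended the results of \cite{DV} to even dimensions, with the same exponents.

We reach the exponent $\delta=1$ after an arbitrarily small random perturbation of any potential. Fix $w\geq 0$ in $C_c^\infty((-1,1)^d)$ whose integer translates add up to $1$. For $k\geq1$, let $\Nc_k$ be the set of $n\in\Z^d$ such that the cube $Q_{k,n}:=2^{-k}a(n+[-1,1]^d)$ lies in $\B_a$, and put $w_{k,n}(x):=w(2^kx/a-n)$. Fix $\gamma\geq1$ and positive numbers $\epsilon_k$ with
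$$\sum_k\epsilon_k<\infty\quad\mbox{and}\quad \log(1/\epsilon_k)=O(k^\gamma).$$
With independent variables $\omega_{k,n}$, uniformly distributed in $[-1,1]$, define
$$W_\omega:=\sum_{k\geq1}\epsilon_k\sum_{n\in\Nc_k}\omega_{k,n}w_{k,n}.$$
Call a bounded open set $U\subset\C$ {\it admissible} if its boundary is a finite union of compact regular $C^1$ arcs which meet $\R$ only transversally. Here is the main result.

\begin{theorem}\label{t:main}
Let $V_0\in L^\infty(\B_a,\C)$ be arbitrary. Then, almost surely, the potential $V=V_0+W_\omega$ satisfies
$$n_V(r)=c_da^dr^d+O\big(r^{d-1}(\log r)^{1+\gamma}\big)\quad\mbox{as } r\to\infty.$$
Moreover, almost surely, for every admissible $U$ the number of resonances in $rU$ is
$c_da^d\mu_\MZ(U)r^d+O\big(r^{d-1}(\log r)^{1+\gamma}\big)$.
\end{theorem}

A Borel subset of a complete metric linear space is {\it prevalent} if some compactly supported probability measure gives full mass to all its translates \cite{HSY}. This is the usual substitute for ``almost every'' in infinite dimension. The law of $W_\omega$ is such a measure. Taking $\epsilon_k=2^{-(m+1)k}$, we get the remainder $O(r^{d-1}(\log r)^2)$ on a prevalent subset of $L^\infty(\B_a,\C)$, of $L^\infty(\B_a,\R)$, and of the space of $C^m$ functions on $\R^d$ supported in $\overline\B_a$. Taking $\epsilon_k=\exp(-k^\gamma)$ with $\gamma>1$, we see that $\mathfrak M_a^1$ is prevalent even among the $C^\infty$ functions supported in $\overline\B_a$. By Fubini's theorem, for any $V'$ and almost every $\omega$, the potential $\vartheta W_\omega+(1-\vartheta)V'$ is in $\mathfrak M_a^1$ for almost every real $\vartheta$. In \cite{DV}, this is proved with a radial potential in place of $W_\omega$ and $3/16$ in place of $1$.

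The second result shows that the exponent cannot be improved. The explicit constant $b_d>0$ is defined in (\ref{e:constants}).

\begin{theorem}\label{t:second}
{\rm (a)} Every $V\in L^\infty(\B_a,\C)$ satisfies
$$N_V(r)\leq\frac{c_d}{d}a^dr^d-b_da^{d-1}r^{d-1}\log r+O(r^{d-1}).$$
{\rm (b)} Let $\gamma=1$ and $V_0\in L^\infty(\B_a,\C)$. For almost every $\vartheta\in\R$ and almost every $\omega$, the potential $V=V_0+\vartheta{\bf 1}_{\B_a}+W_\omega$ satisfies
$$N_V(r)=\frac{c_d}{d}a^dr^d-b_da^{d-1}r^{d-1}\log r+O(r^{d-1}\log\log r).$$
\end{theorem}

Part (a) sharpens (\ref{e:old}). It implies that for every potential
$$\liminf_{r\to\infty}\frac{n_V(r)-c_da^dr^d}{r^{d-1}\log r}\leq-(d-1)b_da^{d-1}<0.$$
So $\mathfrak M_a^\delta$ is empty for $\delta>1$, and Theorem \ref{t:main} with $\gamma=1$ is optimal up to one factor $\log r$. We do not know whether this factor can be removed.

Genericity in \cite{DV} refers to pluripolar sets of parameters in holomorphic families. In that setting we obtain the following, where \cite[Th.~1.2]{DV} has $\delta/4$ in place of $\delta/3$.

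\begin{theorem}\label{t:family}
Let $V_\vartheta$ be a uniformly bounded holomorphic family in $L^\infty(\B_a,\C)$, parametrized by a domain $\Omega\subset\C^p$. If one member of the family is in $\mathfrak M_a^\delta$, $0<\delta\leq1$, then $V_\vartheta\in\mathfrak M_a^{\delta/3}$ for all $\vartheta$ outside a pluripolar set.
\end{theorem}

Theorem \ref{t:main} provides a dense set of potentials to which this applies with $\delta=1$. We do not know whether the exponent $1$ itself propagates in every such family.

Let us describe the proof of Theorem \ref{t:main}. Passing from $N_V$ to $n_V$ by monotonicity, as in \cite{St,DV}, halves the exponent and so cannot go beyond $\delta=1/2$. We count the zeros of the scattering determinant $s_V$ directly. On a small disc, each spherical harmonic, apart from a few, is either strongly amplified or strongly damped. As a consequence, the difference between $\log|s_V|$ and its expected main term is subharmonic there, up to an error proportional to the number of exceptional harmonics. A Whitney decomposition turns these one-sided estimates into a two-sided count.

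The error is controlled by the least singular value of a complex symmetric matrix, and this is where randomness enters. The idea of lifting small singular values by a random potential, using the symmetry of the operator, is due to Sj\"ostrand \cite{S1}, following Hager and Sj\"ostrand \cite{HS}, who also use regularized determinants. He applied it in \cite{S3} to semiclassical resonances near the real axis; see also \cite{S2} for the counting of zeros. Our bound for the least singular value is proved by a different argument. The use of plurisubharmonic functions in Theorem \ref{t:family} comes from \cite{C2,DV}.

\medskip\noindent
{\bf Notation and convention.} Replacing $V$ by $a^2V(ax)$ multiplies the resonances by $a$, so we take $a=1$ and write $\B:=\B_1$. The disc of center $z$ and radius $K$ is $\D(z,K)$, and $\C_+:=\{\Im\lambda>0\}$. We write $\lambda=re^{i\theta}$, $y:=\Im\lambda$ and $t^+:=\max(t,0)$. The transpose $X^t$ refers to the bilinear pairing, and $\|X\|$ is the operator norm. Constants $C$, which may change from line to line, and those implied by $\lesssim$ and $O(\cdot)$ depend on $d$, $w$, $(\epsilon_k)$ and a bound for $\|V\|_\infty$. In the estimates for counting functions they may also depend on $V$ and $U$, and in almost sure statements on $\omega$.

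\section{Estimates for Bessel functions}\label{s:bessel}

For $\nu\geq0$ and $\lambda\in\C_+$, let $q:=\sqrt{\nu^2-\lambda^2}$ with $\Re q>0$, and define
$$D_\nu(\lambda):=e^{q}\Big(\frac{\lambda}{\nu+q}\Big)^\nu,\qquad \varphi_\nu:=\log|D_\nu|,\qquad p_\nu:=\log\Big|\frac{\nu+q}{\lambda}\Big|.$$
In the notation of \cite{St,DV}, $D_\nu(\lambda)=e^{-\nu\rho(\lambda/\nu)}$. The functions $\varphi_\nu$ and $p_\nu$ are harmonic in $\lambda$. We have $\varphi_0=y$, $p_0=0$ and
\begin{equation}\label{e:derivatives}
\lambda\,\partial_\lambda\log D_\nu=q,\qquad \partial_\nu\varphi_\nu=-p_\nu,\qquad\partial_\nu p_\nu=\Re(1/q)>0.
\end{equation}
So $\varphi_\nu$ is decreasing and concave in $\nu$. From $|q|^2\leq\nu^2+r^2$ and $(\Re q)^2\geq\nu^2-r^2$ we get
\begin{equation}\label{e:elementary}
|\nabla\varphi_\nu|\leq1+\frac\nu r,\qquad 0\leq p_\nu\leq\log\Big(1+\frac{2\nu}r\Big),\qquad \varphi_\nu\leq-\nu\ \mbox{ for }\nu\geq4r.
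\end{equation}
Thus $\nu\mapsto\varphi_\nu(\lambda)$ has a unique zero $\nu_*(\lambda)$. By homogeneity, $\nu_*=r\kappa(\theta)$ with $0<\kappa(\theta)<4$.

Let $(Y_j)$ be a real orthonormal basis of $L^2(\Sb^{d-1})$ made of spherical harmonics. If $Y_j$ has degree $l$, put $\nu_j:=l+d/2-1$, and abbreviate $D_j:=D_{\nu_j}$, $\varphi_j:=\varphi_{\nu_j}$. There are $2l^{d-2}/(d-2)!+O(l^{d-3})$ harmonics of degree $l$. Hence, for $t>0$,
$$\sigma_0(t):=\#\{j:\ \nu_j\leq t\}=\sigma(t)+O(t^{d-2}),\quad\mbox{where}\quad\sigma(t):=\frac{2t^{d-1}}{(d-1)!}.$$
On $\C_+$ define
$$\Hb:=2\int_0^\infty\varphi_\nu^+\,d\sigma(\nu)\quad\mbox{and}\quad\Hb_0:=2\sum_j\varphi_j^+.$$
Then $0\leq\Hb\lesssim r^{d-1}y$, and an integration by parts gives
\begin{equation}\label{e:H0}
\Hb_0-\Hb=2\int_0^{\nu_*}(\sigma_0-\sigma)(\nu)\,p_\nu\,d\nu=O(r^{d-1}).
\end{equation}
We have $\Hb(\lambda)=h_d(\theta)r^d$, where $h_d$ is the function of \cite{St,DV}. The constants in our theorems are
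\begin{equation}\label{e:constants}
c_d:=\frac d{2\pi}\int_0^\pi h_d(\theta)\,d\theta,\qquad b_d:=\frac{2}{\pi(d-1)!}\int_0^\pi\kappa(\theta)^{d-1}d\theta.
\end{equation}

Extend $\Hb$ by $0$ to $\C$ and let $\mu_\Hb:=\frac1{2\pi}\Delta\Hb$. By \cite[Section 2]{DN}, this is a positive measure, homogeneous of degree $d$, with mass $c_d$ on the unit disc. It is the sum of a measure on $\C_+$ with density $O(|\lambda|^{d-2})$ and of a measure on $\R$ with density $O(|\lambda|^{d-1})$. Its image under $\lambda\mapsto-\lambda$ is $c_d\mu_\MZ$.

The number of harmonics for which $|\varphi_j|\leq\tau$ will be measured by
$$\ell(r,y,\tau):=\tau\sqrt{\frac r{|y|+\tau}}+\frac{r\tau^2}{(|y|+\tau)^2}.$$
If $U$ is admissible, the part of its boundary $bU$ in $\{|y|\leq t\}$ has length $O(t)$. As $\ell$ decreases with $|y|$, it follows that
\begin{equation}\label{e:ell}
\int_{r\,bU}\ell(r,\Im z,\tau)\,|dz|\lesssim\int_0^{Cr}\ell(r,y,\tau)\,dy\lesssim r\tau.
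\end{equation}

\begin{lemma}\label{l:transition}
For $\lambda\in\C_+$ and $1\leq\tau\leq r$, the interval $\{\nu\geq0:\ |\varphi_\nu(\lambda)|\leq\tau\}$ has length $O(\ell(r,y,\tau))$. It contains $\nu_j$ for $O(r^{d-2}\ell(r,y,\tau))$ indices $j$.
\end{lemma}
\proof
The interval lies in $[0,4r]$ and $\ell\gtrsim1$, so the second assertion follows from the first. If $\tau\geq y/2$, then $\ell\gtrsim r$ and we are done. Assume that $\tau<y/2$.

Write $(\nu+q)/\lambda=e^\alpha$, so that $\Re\alpha=p:=p_\nu$, $\cosh\alpha=\nu/\lambda$ and $q=\nu\tanh\alpha$. Computing the modulus and the imaginary part of $\cosh\alpha$, and the real part of $\tanh\alpha$, we find
$$\sinh^2p\,\Big(1-\frac{\nu^2}{r^2}+\sinh^2p\Big)=\frac{\nu^2y^2}{r^4},$$
$$\varphi_\nu=\frac{r^2}\nu\sinh p\cosh p-\nu p\geq\frac{r^2p}{\nu}\Big(1-\frac{\nu^2}{r^2}\Big).$$
For $\nu\leq r/2$, the first formula gives $p\leq y/r$. Hence $\varphi_{r/2}\geq y/2>\tau$, and the left endpoint of our interval lies in $(r/2,4r)$. At this endpoint $p$ is bounded and $\varphi_\nu=\tau$, so the two formulas give $y^2/r^2\lesssim p\tau/r+p^4$. Thus $1/p\lesssim r\tau/y^2+\sqrt{r/y}$. By concavity, the length of the interval is at most $2\tau/p$.
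\endproof

We use two classical inequalities \cite[\S8.5 and \S13.74]{W}. For $\nu\geq1/2$,
\begin{equation}\label{e:watson}
\begin{aligned}
0<J_\nu(t)&\leq(2\pi)^{-1/2}(\nu^2-t^2)^{-1/4}D_\nu(t)&&\mbox{if }0<t<\nu,\\
|H^{(1)}_\nu(t)|^2&\leq\frac2\pi(t^2-\nu^2)^{-1/2}&&\mbox{if }t>\nu.
\end{aligned}
\end{equation}
Here $H^{(1)}_\nu$ is the Hankel function, whose real part on $(0,\infty)$ is $J_\nu$.

\begin{lemma}\label{l:bessel}
Let $\nu\geq1/2$ and $\lambda\in\C_+$.
\begin{enumerate}
\item[{\rm (a)}] We have $|J_\nu(\lambda)|^2\leq y^{-1}e^{2\varphi_\nu(\lambda)}$ and $\int_0^1|J_\nu(t\lambda)|^2t\,dt\leq y^{-2}e^{2\varphi_\nu(\lambda)}$.
\item[{\rm (b)}] We have $\log|J_\nu(\lambda)|=\varphi_\nu(\lambda)-\frac12\log\nu+O\big(\log(2+r/\nu)+\log(r/y)\big)$.
\item[{\rm (c)}] If $r$ is large, $y\geq r/\log r$ and $r/\log r\leq\nu\leq4r$, then
$$\Big|\int_0^1J_\nu(t\lambda)^2t\,dt\Big|\geq r^{-2}(\log r)^{-C}e^{2\varphi_\nu(\lambda)}.$$
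\end{enumerate}
\end{lemma}
\proof
(a) The function $qJ_\nu^2/D_\nu^2$ is holomorphic on $\C_+$ and continuous up to $\R$. It is bounded, because $J_\nu(\lambda)=O_\nu(r^{-1/2}e^y)$ and $\varphi_\nu=y+O_\nu(1)$ at infinity. Its modulus is invariant under $\lambda\mapsto-\overline\lambda$, and $|D_\nu(t)|=1$ for $t\geq\nu$. By (\ref{e:watson}) the modulus is at most $1$ on $\R$, hence on $\C_+$ by the Phragm\'en--Lindel\"of principle. Since $|q|\geq\Re q\geq y$, the first estimate follows. By (\ref{e:derivatives}) we also have $\partial_t\varphi_\nu(t\lambda)\geq y$. So $t|J_\nu(t\lambda)|^2\leq y^{-1}e^{2\varphi_\nu(\lambda)-2y(1-t)}$ for $0<t\leq 1$, which gives the second one.

\smallskip
(b) Let $m(t)$ be the number of zeros of $J_\nu$ in $(0,t]$ and let $\Theta(t):=\int_\nu^t\sqrt{1-\nu^2/s^2}\,ds$. We compare them by means of the phase function, as in \cite{FLPS}. The continuous argument $\beta$ of $H_\nu^{(1)}$ with $\beta(0+)=-\pi/2$ satisfies $\beta'=2/(\pi t|H^{(1)}_\nu|^2)$ and $\beta(t)=t-\nu\pi/2-\pi/4+o(1)$ at infinity. By (\ref{e:watson}), $\beta-\Theta$ increases on $[\nu,\infty)$, from $\beta(\nu)>-\pi/2$ to $-\pi/4$. Therefore $m(\nu)=0$ and $|m-\Theta/\pi|\leq1$ on $[\nu,\infty)$.

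Next, we have
$$\log D_\nu(\lambda)=\nu\log\frac{e\lambda}{2\nu}+\frac1\pi\int_\nu^\infty\log\Big(1-\frac{\lambda^2}{t^2}\Big)d\Theta(t).$$
Indeed, the difference of the two sides tends to $0$ with $\lambda$, and $\lambda\partial_\lambda$ applied to the right-hand side gives $\nu-\lambda^2/(\nu+q)=q$. Put $f(t):=\log|1-\lambda^2/t^2|$. The product formula for $J_\nu$ yields
$$\log|J_\nu(\lambda)|-\varphi_\nu(\lambda)=\log\frac{\nu^\nu e^{-\nu}}{\Gamma(\nu+1)}+\int_\nu^\infty f\,d(m-\Theta/\pi).$$
The first term is $-\frac12\log\nu+O(1)$. The second is bounded by the total variation of $f$ on $[\nu,\infty)$. As $e^{2f}$ is a quadratic polynomial in $t^{-2}$, the function $f$ has at most two intervals of monotonicity. Finally, $2\log(y/r)\leq f\leq\log(1+r^2/\nu^2)$.

\smallskip
(c) Let $F$ be a logarithm of $J_\nu/D_\nu$ on $\C_+$. Lommel's formula and (\ref{e:derivatives}) give
$$\int_0^1J_\nu(t\lambda)^2t\,dt=-\frac{J_\nu^2}{2\lambda}\Big(\frac{\lambda J_\nu'}{J_\nu}\Big)'=\frac{J_\nu^2}{2\lambda}\Big(\frac\lambda q-F'-\lambda F''\Big).$$
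By (b), $\Re F=O(\log r)$ on $\D(\lambda,y/2)$. Hence $|F'|+|\lambda F''|\lesssim ry^{-2}\log r=o(1)$, whereas $|\lambda/q|\geq1/5$. Also by (b), $|J_\nu|^2\geq r^{-1}(\log r)^{-C}e^{2\varphi_\nu}$.
\endproof

\section{Upper bound with a second term}\label{s:upper}

This section introduces the scattering determinant and proves Theorem \ref{t:second}(a). All operators act on $L^2(\B)$. The free resolvent is entire and satisfies \cite[Th.~3.1]{DZ}
\begin{equation}\label{e:free}
\|R_0(\lambda)\|_{L^2(\B)\to H^i(\B)}\lesssim(1+r)^{i-1}\quad\mbox{for }y\geq-2,\ i=0,1.
\end{equation}
By Stone's formula and the expansion of plane waves, $\Tb:=R_0(\lambda)-R_0(-\lambda)$ has the kernel
\begin{equation}\label{e:T}
\frac{i\lambda^{d-2}}{2(2\pi)^{d-1}}\int_{\Sb^{d-1}}e^{i\lambda\xi\cdot(x-x')}d\xi=i\pi\sum_j\phi_j(x)\phi_j(x'),
\end{equation}
where $\phi_j(x):=|x|^{1-d/2}J_{\nu_j}(\lambda|x|)Y_j(x/|x|)$. These functions are orthogonal. By Lemma \ref{l:bessel}(a), $\|\phi_j\|\leq y^{-1}e^{\varphi_j}$ on $\C_+$.

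Fix $r_0$ large. For $y\geq-2$ and $r\geq r_0-1$, the operator $B:=(I+VR_0(\lambda))^{-1}V$ has norm at most $2\|V\|_\infty$, and
$$I+VR_0(-\lambda)=(I+VR_0(\lambda))(I-B\Tb).$$
The {\it scattering determinant} is $s_V(\lambda):=\det(I-B\Tb)$. Up to finitely many exceptions, the resonances are the opposites of its zeros, with the same multiplicities; see \cite[Section 3]{DV} and \cite[Ch.~3]{DZ}. Let $\mu_V$ be the sum of the Dirac masses at the opposites of the resonances.

In the strip $|y|\leq2$, we have $\|B\Tb\|\leq1/2$ by (\ref{e:free}), and $B\Tb$ has trace norm $O(r^{d-2})$ by the first expression in (\ref{e:T}). So $\log|s_V|$ is harmonic and $O(r^{d-2})$ there. Its gradient is then $O(r^{d-2})$ for $|y|\leq1$. Choose a smooth function $0\leq\chi\leq1$ with bounded derivatives, equal to $0$ if $y\leq0$ or $r\leq r_0$, and to $1$ if $y\geq1$ and $r\geq r_0+1$. Set
$$u=u_V:=\chi\log|s_V|\quad\mbox{on }\C.$$
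The preceding bounds show that
\begin{equation}\label{e:riesz}
\frac1{2\pi}\Delta u=\mu_V+\mu',\quad\mbox{with}\quad|\mu'|(\D(0,r))=O(r^{d-1})\ \mbox{ for } r\geq1.
\end{equation}
Jensen's formula then gives the known relation \cite{C2,St}
\begin{equation}\label{e:jensen}
N_V(r)=\frac1{2\pi}\int_0^\pi u(re^{i\theta})\,d\theta+O(r^{d-1}).
\end{equation}
So Theorem \ref{t:second}(a) is a consequence of the next proposition.

\begin{proposition}\label{p:upper}
For $r$ large, uniformly for $V$ in a bounded set,
$$\frac1{2\pi}\int_0^\pi u(re^{i\theta})\,d\theta\leq\frac{c_d}dr^d-b_dr^{d-1}\log r+Cr^{d-1}.$$
\end{proposition}
\proof
Assume that $y\geq1$. The singular values of $\Tb$ are the numbers $\pi\|\phi_j\|^2$. By Weyl's inequality,
$$u\leq\sum_j\log\big(1+Cy^{-2}e^{2\varphi_j}\big).$$
The terms with $\nu_j>4r$ contribute $O(1)$ by (\ref{e:elementary}). Each of the $O(r^{d-1})$ others is at most $2(\varphi_j-\log y)^++C$. This is at most $2\varphi_j^++C$ in all cases, and equals $2\varphi_j^+-2\log y+C$ when $\varphi_j>\log r$. By Lemma \ref{l:transition}, the latter occurs for $\sigma(\nu_*)+O(r^{d-2}\ell(r,y,\log r))$ indices. Using (\ref{e:H0}), we obtain
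$$u\leq\Hb-2\sigma(\nu_*)\log y+Cr^{d-1}+Cr^{d-2}\ell(r,y,\log r)\log r.$$
This also holds for $0<y\leq1$, where $u=O(r^{d-2})$. Now integrate in $\theta$. By (\ref{e:ell}), the last term contributes $O(r^{d-2}(\log r)^2)$. Since $\log y=\log r+\log\sin\theta$, the result follows from (\ref{e:constants}).
\endproof

\section{Schr\"odinger operators with random potentials}\label{s:random}

We now reduce $s_V$ to the determinant of a finite symmetric matrix and bound the inverse of this matrix when $V$ is random. Let $R$ be a large power of $2$ and define
$$\Ac_R:=\{\lambda:\ R/2\leq r\leq4R,\ y\geq1\},\qquad\Jc:=\{j:\ \nu_j\leq16R\}.$$
Put $N:=\#\Jc\lesssim R^{d-1}$. Throughout the section, $\lambda\in\Ac_R$.

The functions $\psi_j:=\phi_j/D_j$ are holomorphic in $\lambda$ and satisfy
\begin{equation}\label{e:psi}
\|\psi_j\|\leq y^{-1},\qquad\|\psi_j\|_{H^1(\B)}\lesssim R+\nu_j,\qquad\|\psi_j\|\geq R^{-C}\ \mbox{ for }j\in\Jc.
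\end{equation}
We have seen the first bound. For the second, Lemma \ref{l:bessel}(a), (\ref{e:elementary}) and Cauchy's estimate on a circle of radius $R/(2R+2\nu)$ give $|J_\nu|+|\lambda J_\nu'|\lesssim(R+\nu)e^{\varphi_\nu}$. We then apply Green's formula to $\Delta\phi_j=-\lambda^2\phi_j$. For the third, Lemma \ref{l:bessel}(b) and the trace inequality give $R^{-C}\leq\|\psi_j\|^2_{L^2(\Sb^{d-1})}\lesssim\|\psi_j\|\|\psi_j\|_{H^1}$.

Split the sum (\ref{e:T}) as $\Tb=\Tb'+\Tb''$, where $\Tb'$ contains the indices in $\Jc$. By (\ref{e:elementary}) and (\ref{e:psi}), the trace norm of $\Tb''$ and its norm from $L^2$ to $H^1$ are $O(e^{-R})$. So $G:=R_0(\lambda)-\Tb''$ satisfies (\ref{e:free}), and $G^t=G$. Let $\Psi:\C^N\to L^2(\B)$ be the operator with columns $\psi_j$, $j\in\Jc$, and define
$$\widetilde B:=(I+VG)^{-1}V,\qquad A:=-i\pi\Psi^t\widetilde B\Psi,\qquad D:=\diag(D_j),\qquad M:=D^{-2}+A.$$
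The matrices $A$ and $M$ are symmetric and holomorphic in $\lambda$, and $\|A\|\lesssim1$. We have $I-B\Tb=(I-B\Tb'')(I-\widetilde B\Tb')$ and $\Tb'=i\pi\Psi D^2\Psi^t$. Hence
$$s_V=\big(1+O(e^{-R})\big)\det(D^2)\det M.$$
Put $\widetilde D:=\diag(\min(1,|D_j|))$ and $\widetilde M:=\widetilde DM\widetilde D$. Then
\begin{equation}\label{e:reduction}
u=\Hb_0+\log|\det\widetilde M|+O(1),\qquad\|\widetilde M\|\lesssim1,\qquad\|\widetilde M^{-1}\|\lesssim1+\|M^{-1}\|.
\end{equation}
To check the last bound, write $\widetilde D^{-1}=\Pi+SD^{-2}$, where $\Pi$ projects on the indices with $|D_j|\geq1$ and $S:=(I-\Pi)|D|^{-1}D^2$. Both $S$ and $SD^{-2}S$ have norm at most $1$. With $X:=M^{-1}$, it suffices to expand $\widetilde D^{-1}X\widetilde D^{-1}$ using
$$D^{-2}X=I-AX,\qquad XD^{-2}=I-XA,\qquad D^{-2}XD^{-2}=D^{-2}-A+AXA.$$

We also need the dependence on the potential. Put $\widetilde\Psi:=(I+GV)^{-1}\Psi$. For $V$ and $W$ in a bounded set, the resolvent identity gives
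\begin{equation}\label{e:taylor}
M(V+W)=M(V)-i\pi\widetilde\Psi^tW\widetilde\Psi+O(\|W\|_\infty^2).
\end{equation}

\begin{lemma}\label{l:nondeg}
There is an integer $k=O(\log R)$, independent of $\lambda\in\Ac_R$ and of $V$ in a bounded set, such that the matrices $A_n:=\widetilde\Psi^tw_{k,n}\widetilde\Psi$ satisfy
$$\max_{n,n'\in\Nc_k}|\tr(XA_nXA_{n'})|\geq R^{-C}\|X\|^2$$
for every complex symmetric $N\times N$ matrix $X$.
\end{lemma}
\proof
Assume that $\|X\|=1$. Let $F(x,x')$ be the kernel of $\widetilde\Psi X\widetilde\Psi^t$. It is symmetric, and therefore
$$\tr(XA_nXA_{n'})=\int_{\B\times\B}\xi_{n,n'}F^2,\quad\mbox{where}\quad\xi_{n,n'}(x,x'):=w_{k,n}(x)w_{k,n'}(x').$$
By (\ref{e:psi}) and orthogonality, $\widetilde\Psi$ has a left inverse of norm at most $R^C$. Since $\widetilde\Psi=\Psi-GV\widetilde\Psi$, its columns have $H^1$ norm at most $R^C$. So $f:=F^2$ satisfies
$$\|f\|_{L^1}\geq R^{-C}\quad\mbox{and}\quad\|f\|_{W^{1,1}}\leq R^C.$$
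Let $\bar f$ be the mean of $f$ on $Q_{k,n}\times Q_{k,n'}$. Then
$$\int\xi_{n,n'}|f|\leq\Big|\int\xi_{n,n'}f\Big|+2\int\xi_{n,n'}|f-\bar f|.$$
We apply the Poincar\'e inequality to the last term and sum over $n,n'$, the cubes having bounded overlap. The sum of the $\xi_{n,n'}$ is $1$ outside a boundary layer of width $O(2^{-k})$. By the trace inequality, the integral of $|f|$ on this layer is $O(2^{-k})\|f\|_{W^{1,1}}$. Thus
$$\|f\|_{L^1}\leq\sum_{n,n'}\Big|\int\xi_{n,n'}f\Big|+C2^{-k}\|f\|_{W^{1,1}}.$$
If $2^k$ is a large enough fixed power of $R$, the last term is at most $\frac12\|f\|_{L^1}$. The sum then has at most $R^C$ terms, and the lemma follows.
\endproof

\begin{proposition}\label{p:singular}
Let $V=V_0+W_\omega$. For $\lambda\in\Ac_R$ and $0<t<1$, the probability that the least singular value of $M$ is at most $t$ does not exceed $e^{C(\log R)^\gamma}\sqrt t$.
\end{proposition}
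\proof
Take $k$ as in Lemma \ref{l:nondeg} and freeze all the variables except $\omega_n:=\omega_{k,n}$, $n\in\Nc_k$. These range over $[-1,1]^m$, with $m\leq R^C$. Cut this cube into equal cubes of side $\eta\in[\sqrt t/2,\sqrt t]$. It is enough to bound the relative measure of our event in one of them, say $Q$, with center $\omega^0$.

On $Q$, the potential varies by $O(\eta)$ in $L^\infty$. By (\ref{e:taylor}), $M=M'+O(t)$ on $Q$, where
$$M'(\omega):=M(\omega^0)+zI-i\pi\epsilon_k\sum_n(\omega_n-\omega_n^0)A_n.$$
Here the $A_n$ are computed at $\omega^0$, and $z$ is chosen with $|z|\leq t$ so that $M'(\omega^0)$ is invertible. Then $P:=\det M'$ is a non-zero polynomial of degree at most $N$. We discard its real zeros, which form a null set.

At a remaining point of our event, $X:=M'^{-1}$ is symmetric and $\|X\|\gtrsim1/t$. Moreover,
$$\partial_n\partial_{n'}\log P=\pi^2\epsilon_k^2\tr(XA_nXA_{n'}).$$
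Let $(e_n)$ be the canonical basis of $\R^m$. By Lemma \ref{l:nondeg} and polarization, one of the at most $2m^2$ non-zero vectors $e=e_n\pm e_{n'}$ satisfies
\begin{equation}\label{e:bad}
|\partial_e^2\log P|\geq\epsilon_k^2R^{-C}t^{-2}.
\end{equation}
Along a line $s\mapsto\omega+se$ on which $P$ is not identically zero, we have $\partial_e^2\log P=-\sum_i(s-s_i)^{-2}$ with at most $N$ complex roots $s_i$. So (\ref{e:bad}) forces $s$ to be within distance $R^Ct/\epsilon_k$ of a root, and it defines a subset of the line of length at most $R^Ct/\epsilon_k$. The projection of $Q$ along $e$ has volume at most $\sqrt2\,\eta^{m-1}$. By Fubini's theorem and a sum over $e$, the relative measure of the event is at most $R^Ct/(\epsilon_k\eta)$. We conclude using $1/\epsilon_k\leq e^{C(\log R)^\gamma}$.
\endproof

Let $\Lambda=\Lambda(R):=C_1(\log R)^\gamma$, with $C_1$ a large constant. For a square matrix $X$ of any size, put
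$$\Lc(X):=\frac12\log\det\big(X^*X+e^{-2\Lambda}I\big)\geq\log|\det X|.$$
By the Cauchy--Binet formula, the determinant in $\Lc(X)$ is a sum of squared moduli of polynomials in the entries of $X$. So $\Lc(X(\lambda))$ is subharmonic when $X(\lambda)$ is holomorphic. Define
$$\Ec_R(\lambda):=\Lc(\widetilde M)-\log|\det\widetilde M|\geq0.$$
We have $\Ec_R\leq\frac N2\log(1+e^{-2\Lambda}\|\widetilde M^{-1}\|^2)\lesssim Ne^{-\Lambda/4}\|\widetilde M^{-1}\|^{1/4}$. By (\ref{e:reduction}) and Proposition \ref{p:singular}, $\|\widetilde M^{-1}\|^{1/4}$ has expectation at most $e^{C(\log R)^\gamma}$. So we can fix $C_1$ such that $N\leq e^\Lambda$ and
\begin{equation}\label{e:expectation}
\mathbb E\,\Ec_R(\lambda)\leq R^{-3}\quad\mbox{for all }\lambda\in\Ac_R.
\end{equation}
Integrating over $\Ac_R$ and summing over the powers $R$ of $2$, we get
\begin{equation}\label{e:as}
\sup_R\int_{\Ac_R}\Ec_R<\infty\quad\mbox{almost surely.}
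\end{equation}

The next lemma is deterministic. For $\Ic\subset\Jc$, let $A_\Ic$ be the corresponding principal submatrix of $A$.

\begin{lemma}\label{l:block}
Suppose that $\varphi_j(\lambda)\geq2\Lambda$ for $j\in\Ic$, and that $\varphi_j(\lambda)\leq-2\Lambda$ for all but $n$ indices in $\Jc\setminus\Ic$. Then, at the point $\lambda$,
$$u=\Hb_0+\Lc(A_\Ic)-\Ec_R+O(n\Lambda+1).$$
\end{lemma}
\proof
Let $X$ be the direct sum of $A_\Ic$ and of the unitary matrix $\diag(|D_j|^2/D_j^2)_{j\in\Jc\setminus\Ic}$. Then $\Lc(X)=\Lc(A_\Ic)+O(1)$. Let $Y$ be obtained from $\widetilde M$ by replacing the $n$ exceptional rows and columns with those of $X$. Then $Y-\widetilde M$ has rank at most $2n$, we have $\|Y-X\|\lesssim e^{-2\Lambda}$, and the three matrices have bounded norm.

The function $s\mapsto\frac12\log(s^2+e^{-2\Lambda})$ is increasing on $[0,C]$, with oscillation $O(\Lambda)$ and Lipschitz constant at most $e^\Lambda$. The interlacing of singular values gives $|\Lc(\widetilde M)-\Lc(Y)|\lesssim n\Lambda$. Their Lipschitz continuity gives $|\Lc(Y)-\Lc(X)|\lesssim Ne^{-\Lambda}\leq1$. It remains to use (\ref{e:reduction}).
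\endproof

Taking $\Ic=\varnothing$ and using (\ref{e:H0}), we obtain in particular
\begin{equation}\label{e:crude}
|u-\Hb|\leq CR^{d-1}\Lambda+\Ec_R\quad\mbox{for } R/2\leq r\leq4R.
\end{equation}
Here we set $\Ec_R:=0$ for $y<1$, where $|u|+\Hb\lesssim R^{d-1}$.

\section{Number of resonances for almost every potential}\label{s:count}

This section proves Theorem \ref{t:main}. We fix $\omega$ such that (\ref{e:as}) holds; nothing else about $\omega$ is used. The key point is that $u-\Hb$ is almost subharmonic at every scale.

\begin{proposition}\label{p:local}
Let $R$ be a large power of $2$, let $R\leq|\lambda_0|<2R$ and $\Lambda\leq K\leq|\lambda_0|/100$. There is a subharmonic function $v$ on $\D(\lambda_0,K)$ such that
$$\frac1{K^2}\int_{\D(\lambda_0,K)}|u-\Hb-v|\lesssim\Lambda R^{d-2}\ell(R,\Im\lambda_0,K).$$
\end{proposition}
\proof
If $\Im\lambda_0<-2K$, then $u=\Hb=0$ on the disc. If $|\Im\lambda_0|\leq2K$, then $\ell\gtrsim R$, and $v=0$ works by (\ref{e:crude}) and (\ref{e:as}). So assume that $\Im\lambda_0>2K$. The disc is then contained in $\Ac_R$.

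By (\ref{e:elementary}), $|\varphi_\nu(\lambda)-\varphi_\nu(\lambda_0)|\leq18K$ on the disc for $\nu\leq16R$. Define
$$\Ic:=\{j:\ \varphi_j(\lambda_0)>20K\}\quad\mbox{and}\quad\Sigma:=\{\nu\geq0:\ |\varphi_\nu(\lambda_0)|\leq20K\}.$$
Write $\ell:=\ell(R,\Im\lambda_0,K)$. By Lemma \ref{l:transition}, the interval $\Sigma$ has length $O(\ell)$ and contains $\nu_j$ for $n\lesssim R^{d-2}\ell$ indices. Lemma \ref{l:block} applies at every point of the disc with this fixed set $\Ic$ and this number $n$. Moreover, $\nu_*(\lambda)\in\Sigma$ for every $\lambda$ in the disc. So (\ref{e:H0}) gives
$$\Hb_0-\Hb=v_0+O(R^{d-2}\ell),\quad\mbox{where}\quad v_0(\lambda):=2\int_0^{\nu_*(\lambda_0)}(\sigma_0-\sigma)(\nu)\,p_\nu(\lambda)\,d\nu.$$
The function $v_0$ is harmonic, so $v:=v_0+\Lc(A_\Ic)$ is subharmonic. We have $|u-\Hb-v|\leq C\Lambda R^{d-2}\ell+\Ec_R$, and the result follows from (\ref{e:as}).
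\endproof

Let $\mu:=\frac1{2\pi}\Delta(u-\Hb)=\mu_V+\mu'-\mu_\Hb$. Suppose that $\xi\geq0$ is smooth, with compact support in a disc as above, and that $|\Delta\xi|\lesssim K^{-2}$. Since $\int v\Delta\xi\geq0$, the proposition gives
\begin{equation}\label{e:onesided}
\langle\mu,\xi\rangle\geq-C\Lambda R^{d-2}\ell(R,\Im\lambda_0,K).
\end{equation}

\medskip\noindent
{\bf End of the proof of Theorem \ref{t:main}.}
Let $U$ be admissible. We show that $\mu_V(rU)$ and $\mu_V(r\overline U)$ are both equal to $r^d\mu_\Hb(U)+O(E_r)$, where $E_r:=r^{d-1}(\log r)^{1+\gamma}$. The theorem follows on applying this to the unit disc and to $-U$.

Choose $\chi_1\in C_c^\infty(\C)$ with $0\leq\chi_1\leq1$ and $\chi_1=1$ near $\overline U\cup\{0\}$. Put $\chi_r(\lambda):=\chi_1(\lambda/r)$. Its Laplacian is $O(r^{-2})$ and is supported where $|\lambda|$ is comparable to $r$. By (\ref{e:crude}) and (\ref{e:as}),
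\begin{equation}\label{e:total}
|\langle\mu,\chi_r\rangle|\lesssim r^{d-1}(\log r)^\gamma.
\end{equation}

Let $F:=r\,bU\cup\{0\}$ and take a Whitney partition of unity $(\xi_Q)$ on $\C\setminus F$, see \cite[Ch.~VI]{Stein}. Each $\xi_Q\geq0$ has compact support in a disc $\D(\lambda_Q,K_Q)$, and $|\nabla^i\xi_Q|\lesssim K_Q^{-i}$ for $i\leq2$. The discs have bounded overlap, their radii belong to a geometric progression of ratio $2$, and
$$100K_Q\leq\dist(\lambda_Q,F)\lesssim K_Q.$$
Each disc lies either in $rU$ or outside $r\overline U$. We keep only the discs which meet the support of $\chi_r$ and satisfy $K_Q\geq K_0:=C_2(\log r)^\gamma$. For $C_2$ and $r$ large, (\ref{e:onesided}) applies to each of the corresponding functions $\chi_r\xi_Q$, and gives
$$\langle\mu,\chi_r\xi_Q\rangle\geq-C(\log r)^\gamma r^{d-2}\ell(r,\Im\lambda_Q,K_Q).$$

Fix a radius $K$, with $K_0\leq K\lesssim r$. Only $O(1)$ discs of this radius are attached to the origin, in the sense that $\dist(\lambda_Q,F)=|\lambda_Q|$, and $\ell\lesssim r$ for them. Each of the others is within distance $O(K)$ of an arc of $r\,bU$ of length comparable to $K$. These arcs have bounded overlap, and $\ell(r,y,K)$ changes by a bounded factor when $y$ changes by $O(K)$. So (\ref{e:ell}) yields
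$$\sum_{K_Q=K}\ell(r,\Im\lambda_Q,K)\lesssim r+\frac1K\int_{r\,bU}\ell(r,\Im z,K)\,|dz|\lesssim r.$$
There are $O(\log r)$ radii. Let $\chi^{\rm in}$ and $\chi^{\rm out}$ be the sums of the $\chi_r\xi_Q$ over the kept discs inside and outside $rU$ respectively. We have shown that
$$\langle\mu,\chi^{\rm in}\rangle\geq-CE_r\quad\mbox{and}\quad\langle\mu,\chi^{\rm out}\rangle\geq-CE_r.$$

By construction, $\chi^{\rm in}\leq{\bf 1}_{rU}\leq{\bf 1}_{r\overline U}\leq\chi_r-\chi^{\rm out}$. Using (\ref{e:riesz}), (\ref{e:total}) and the positivity of $\mu_V$, we deduce that
$$\langle\mu_\Hb,\chi^{\rm in}\rangle-CE_r\leq\mu_V(rU)\leq\mu_V(r\overline U)\leq\langle\mu_\Hb,\chi_r-\chi^{\rm out}\rangle+CE_r.$$
The two test functions take values in $[0,1]$ and agree outside an $O(K_0)$-neighbourhood of $F$. This neighbourhood has area $O(rK_0)$ and, by transversality, meets $\R$ in a set of length $O(K_0)$. Its $\mu_\Hb$-measure is therefore $O(r^{d-1}K_0)$. So both pairings equal $\mu_\Hb(rU)+O(E_r)$, and the theorem is proved.
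\hfill$\square$

\section{Potentials depending on a holomorphic parameter}

It remains to prove Theorem \ref{t:second}(b) and Theorem \ref{t:family}. Both rely on the holomorphic dependence of our determinants on the potential.

\medskip\noindent
{\bf Proof of Theorem \ref{t:second}(b).}
Only the lower bound is needed. After adding a constant to $V_0$ on $\B$, we may take $\vartheta$ uniformly distributed in $[-1,1]$ and independent of $\omega$. By Fubini's theorem, Theorem \ref{t:main} holds almost surely for $V$. So the derivative of $N_V(r)-c_dr^d/d$ is $O(r^{d-2}(\log r)^2)$. The numbers $r_m:=\exp(m^{1/3})$ satisfy $r_{m+1}-r_m\lesssim r_m(\log r_m)^{-2}$. Hence it suffices to treat $r=r_m$.

Let $R$ be the power of $2$ with $R\leq r<2R$; here $\Lambda=C_1\log R$. Since $\sum r_m^{-3}<\infty$, (\ref{e:expectation}) shows that $\int_0^\pi\Ec_R(r_me^{i\theta})d\theta$ is almost surely bounded in $m$. Consider a point $\lambda=re^{i\theta}$ with $y\geq r/\log r$, and put
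$$\Ic:=\{j:\ \nu_j\geq r/\log r,\ \varphi_j(\lambda)\geq2\Lambda\},\qquad N':=\#\Ic.$$
Then $1\leq N'\leq\sigma(\nu_*)+O(r^{d-2})$. By Lemma \ref{l:transition}, we can apply Lemma \ref{l:block} with $n\lesssim r^{d-1}/\log r$. This gives
\begin{equation}\label{e:lower}
u\geq\Hb+\log|\det A_\Ic|-\Ec_R-Cr^{d-1}.
\end{equation}

The matrix $\Psi^t\Psi$ is diagonal, with entries $g_j:=\int\psi_j^2$. By Lemma \ref{l:bessel}(c), $|g_j|\geq r^{-2}(\log r)^{-C_3}$ for $j\in\Ic$ and some constant $C_3$. Fix $\omega$ and let $\vartheta$ vary in the complex disc $|\vartheta|\leq\varrho:=(\log r)^{C_3+3}$. As $\|G\|\lesssim1/r$, the operator $\widetilde B$ is holomorphic in $\vartheta$ and equals $\vartheta I+O(1)$. Since $\|\Psi\|\leq(\log r)/r$, we have on the circle $|\vartheta|=\varrho$
$$A_\Ic=-i\pi\vartheta\diag(g_j)\,(I+Y)\quad\mbox{with}\quad\|Y\|\leq1/2.$$
By the argument principle, $\det A_\Ic$ has exactly $N'$ zeros $\vartheta_1,\ldots,\vartheta_{N'}$ in the disc. The minimum principle for $\det A_\Ic/\prod(\vartheta-\vartheta_i)$ gives, in the whole disc,
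$$|\det A_\Ic|\geq\prod_{j\in\Ic}\frac{|g_j|}2\ \prod_{i=1}^{N'}|\vartheta-\vartheta_i|.$$
Define
$$Z(\lambda):=\frac1{N'}\Big(\sum_{j\in\Ic}\log\frac{|g_j|}2-\log|\det A_\Ic|\Big)^+.$$
By the inequality of arithmetic and geometric means, $e^{Z/2}\leq1+\frac1{N'}\sum_i|\vartheta-\vartheta_i|^{-1/2}$. So $e^{Z/2}$ has bounded expectation. By convexity, the same is true of $e^{Z_m/2}$, where $Z_m$ is the average of $Z$ on the arc $r=r_m$, $y\geq r/\log r$. The Borel--Cantelli lemma shows that, almost surely, $Z_m\leq4\log m=12\log\log r_m$ for $m$ large.

On this arc, (\ref{e:lower}) becomes
$$u\geq\Hb-2\sigma(\nu_*)\log r-Cr^{d-1}(\log\log r+Z)-\Ec_R.$$
The rest of the half-circle has angular measure $O(1/\log r)$, and there $u\geq\Hb-Cr^{d-1}\log r-\Ec_R$ by (\ref{e:crude}). We integrate in $\theta$ and conclude by (\ref{e:jensen}) and (\ref{e:constants}).
\hfill$\square$

\medskip\noindent
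{\bf Proof of Theorem \ref{t:family}.}
Let $V_{\vartheta_0}\in\mathfrak M_a^\delta$. Use the same cut-off $\chi$ for the whole family, and define
$$\Phi_r(\vartheta):=\frac1{2\pi}\int_0^\pi u_{V_\vartheta}(re^{i\theta})\,d\theta-\frac{c_d}dr^d.$$
This function is plurisubharmonic in $\vartheta$. By Proposition \ref{p:upper}, it is negative for $r$ larger than a constant $r'$. Fix $\epsilon>0$. By (\ref{e:jensen}), $\Phi_r(\vartheta_0)\gtrsim-r^{d-\delta+\epsilon}$. So
$$\Phi:=\int_{r'}^\infty\Phi_r\,r^{-d-1+\delta-2\epsilon}dr$$
is finite at $\vartheta_0$ and plurisubharmonic, and $E_\epsilon:=\{\Phi=-\infty\}$ is pluripolar. For $V=V_\vartheta$ with $\vartheta\notin E_\epsilon$, we get from (\ref{e:jensen}) that
$$\int_{r/2}^{2r}\Big|N_V(t)-\frac{c_d}dt^d\Big|dt=O(r^{d+1-\delta+2\epsilon}).$$
Put $\eta:=r^{1-\delta/3}$. Let $\xi\geq0$ be smooth, supported in $[r,r+\eta]$ or in $[r-\eta,r]$, with integral $1$ and $|\xi'|\lesssim\eta^{-2}$. Then
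$$\int\xi(t)\big(n_V(t)-n_V(0)-c_dt^d\big)dt=-\int(t\xi)'\Big(N_V(t)-\frac{c_d}dt^d\Big)dt=O(r^{d-\delta/3+2\epsilon}).$$
Since $n_V$ is non-decreasing and $\eta r^{d-1}=r^{d-\delta/3}$, the two choices of $\xi$ give $n_V(r)=c_dr^d+O(r^{d-\delta/3+2\epsilon})$. The union of the sets $E_{1/m}$, $m\geq1$, is pluripolar \cite{LG}, and this finishes the proof.
\hfill$\square$

\end{document}
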